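# A short proof of the variational inequalities along the primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mirek, Trojan and Zorin-Kranich proved that the averages and the truncated Hilbert transforms along the primes satisfy $r$-variational inequalities on $\ell^s(\mathbb Z)$, for $1<s<\infty$ and $r>2$, with constant $C_s\,r/(r-2)$. We give a short proof of this theorem at full strength. We cut the identity $\Lambda(n)=-\sum_{d\mid n}\mu(d)\log d$ into dyadic blocks of divisors. The $\ell^s$ bound for each block is immediate from the classical variational inequality. One $\ell^2$ estimate then makes the blocks summable.

## 1. Introduction

For a family of complex numbers $(z_t)$ indexed by a set of reals, put
$$V_r(z_t)=\sup_{J}\ \sup_{t_0<\dots<t_J}\Big(\sum_{i=1}^J|z_{t_i}-z_{t_{i-1}}|^r\Big)^{1/r}.$$
Let $p$ denote a prime and $\delta_n$ the unit mass at $n$. Define
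$$A_N=\frac1N\sum_{p\le N}(\log p)\,\delta_p,\qquad H_N=\sum_{p\le N}\frac{\log p}{p}\,(\delta_p-\delta_{-p}).$$

**Theorem 1** (Mirek, Trojan and Zorin-Kranich [MTZ]). *Let $K_N$ be $A_N$ or $H_N$. For every $1<s<\infty$ there is $C_s$ such that, for all $r>2$ and all $f\in\ell^s(\mathbb Z)$,*
$$\big\|V_r(K_N*f:N\in\mathbb N)\big\|_{s}\le C_s\,\frac r{r-2}\,\|f\|_{s}.$$

### Previous work

The maximal inequality for $A_N$ is due to Bourgain [B1, B2] and Wierdl [W], and that for $H_N$ to Mirek and Trojan [MT]. Zorin-Kranich [Z] proved the variational inequality for the averages, with worse dependence on $r$.

The simplest proof of Theorem 1 that I know of is the original one. It has three parts.

1. The circle method is used to approximate the multipliers by sums of smoothly localized multipliers centred at rationals.
2. These approximants are bounded on $\ell^s$ by a sampling argument in residue classes, Möbius inversion and interpolation.
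3. The variation is split into long and short parts along the sequence $\lfloor 2^{k^\epsilon}\rfloor$, so that the approximation errors can be summed.

Trojan [T] extended the variational inequality to polynomial mappings. Mehlhop and Słomian [MS] proved endpoint jump inequalities in that generality. These stronger results use the Ionescu–Wainger multiplier theorem as well as the circle method. The recent short proof of Bourgain's polynomial ergodic theorem in [KMSZ] also rests on the Ionescu–Wainger theorem, and recent work along the primes [FKMS, HW] still uses major-arc approximants.

### What is new

The contribution of this paper is the proof. It uses an exact decomposition of the von Mangoldt function $\Lambda$, and all three parts above disappear. In their place is Proposition 3, a one-page $\ell^2$ estimate for divisor sums with arbitrary coefficients. The two kernels are treated together. No multi-frequency lemma, Rademacher–Menshov inequality or Ionescu–Wainger theorem is needed.

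We quote two classical results, stated in Section 2. The first is the variational inequality for the ordinary averages and Hilbert transform, which [MTZ] also quotes. The second is Davenport's 1937 bound for the Möbius function. It replaces the theorems of Siegel–Walfisz and Vinogradov quoted in [MTZ], and it has the same depth. To make the comparison fair, the Appendix gives the short deductions of both inputs from statements of the kind quoted in [MTZ].

### Borrowed ideas

Splitting $\Lambda$ by the size of the divisor is standard in number theory; see [IK, Ch. 19] and [GT]. Cuny and Weber [CW] treated weights $\sum_{d\mid n}a(d)$ in ergodic theorems by dilation when $\sum|a(d)|/d<\infty$. That condition fails for $\Lambda$, and Proposition 3 replaces it by cancellation.

Separating small scales from large ones, and interpolating a gain on $\ell^2$, go back to Bourgain. Cauchy–Schwarz over denominators is also used in [MTZ, §2]. Lemma 2 is a discrete form of the Sobolev inequality commonly used for short variations, as in [JSW].

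## 2. Preliminaries

Write $\rho=r/(r-2)$, so $\rho>1$. **Implied constants never depend on $r$.** Put $e(\theta)=e^{2\pi i\theta}$ and $\hat f(\theta)=\sum_nf(n)e(n\theta)$ for $\theta\in\mathbb T=\mathbb R/\mathbb Z$. Let $\|\theta\|$ be the distance from $\theta$ to the nearest integer.

For real $t>0$, let $k_t$ be one of the two kernels
$$k_t(n)=\frac1t\,\mathbf 1_{0<n\le t}\qquad\text{or}\qquad k_t(n)=\frac1n\,\mathbf 1_{0<|n|\le t}.$$
The choice is fixed throughout.

**Input A** (the classical variational inequality; [JSW] and the Appendix). *For $1<s<\infty$ and $r>2$,*
$$\|V_r(k_t*f:t>0)\|_s\lesssim_s\rho\,\|f\|_s .$$

**Input B** (Davenport [D]; [IK, Theorem 13.10]). *For every $B>0$ and $y\ge2$,*
$$\sup_\theta\Big|\sum_{d\le y}\mu(d)e(d\theta)\Big|\lesssim_B y(\log y)^{-B}.$$

### Weights

For $w:\mathbb Z\to\mathbb C$ put $T_N^wf=(wk_N)*f$. Let $[w]_s\in[0,\infty]$ be the least constant in
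$$\|V_r(T_N^wf:N\in\mathbb N)\|_s\le[w]_s\,\|f\|_s .$$
This quantity is homogeneous and subadditive in $w$. We need four simple facts.

*Dilation.* Let $u_d=d\,\mathbf 1_{d\mathbb Z}$. Since $d\,k_N(dm)=k_{N/d}(m)$, we have
$$T_N^{u_d}f(x)=\sum_mk_{N/d}(m)f(x-dm).$$
Applying Input A on each residue class modulo $d$ gives
$$[u_d]_s\lesssim_s\rho\qquad\text{uniformly in }d.\tag{1}$$

*Total increments.* For $n\neq0$ we have $\sum_N|k_{N+1}(n)-k_N(n)|\le2/|n|$. Hence, for $X\in\mathbb N\cup\{\infty\}$,
$$\sum_{N<X}\|T^w_{N+1}f-T^w_Nf\|_s\le2\|f\|_s\sum_{0<|n|\le X}\frac{|w(n)|}{|n|}.\tag{2}$$

*Decay.* The sum of $e(n\theta)$ over any interval is $O(1/\|\theta\|)$. Using partial summation for the second kernel, we get
$$\Big|\hat k_N(\theta)-\lim_{M\to\infty}\hat k_M(\theta)\Big|\lesssim\frac1{N\|\theta\|}\qquad(\theta\ne0).\tag{3}$$

*Interpolation.* If $1<\sigma<\infty$, $0<\eta<1$ and $1/s=\eta/2+(1-\eta)/\sigma$, then
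$$[w]_s\le[w]_2^{\eta}\,[w]_\sigma^{1-\eta}.\tag{4}$$
Indeed, by duality in $\ell^r$, $[w]_s$ is the supremum of the $\ell^s$ operator norms of the linear maps
$$f\mapsto\sum_{i=1}^{J(x)}\lambda_i(x)\big(T^w_{N_i(x)}f(x)-T^w_{N_{i-1}(x)}f(x)\big),$$
where $N_0(x)<\dots<N_{J(x)}(x)$ and $\sum_i|\lambda_i(x)|^{r/(r-1)}\le1$. This family does not depend on $s$, so the Riesz–Thorin theorem gives (4).

### The 2-variation

Recall that $V_r\le V_2\le V_1$.

**Lemma 2.** *For every finite or infinite complex sequence $(z_N)$,*
$$V_2(z_N)^2\le4\sum_N\big(|z_N|+|z_{N+1}|\big)\,|z_{N+1}-z_N| .$$

*Proof.* Let $\phi(t)=t|t|$. For real $a<b$ we have $\phi(b)-\phi(a)=\int_a^b2|t|\,dt$, so
$$\tfrac12(b-a)^2\le\phi(b)-\phi(a)\le(|a|+|b|)(b-a).$$
For a real sequence, the left inequality gives $V_2(z_N)^2\le2V_1(\phi(z_N))$. The right inequality then gives the claim with constant $2$. For a complex sequence, add the bounds for the real and imaginary parts. ∎

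## 3. One block of divisors

**Proposition 3.** *Let $D\ge2$ be a power of $2$. Let $(c_d)$ be supported on $D/2<d\le D$, with $|c_d|\le1/d$. Put*
$$w=\sum_dc_du_d,\qquad \varepsilon=\sup_{y,\theta}\Big|\sum_{d\le y}c_d\,e(d\theta)\Big| .$$
*Then $[w]_2\lesssim\rho\,\varepsilon^{1/2}\log D$.*

*Proof.* Note that $\varepsilon\le\sum_d|c_d|\le1$. Let $\|f\|_2=1$ and $X=D^9$. The variation over $\mathbb N$ is at most the variation over $N\le X$ plus the variation over $N\ge X$.

**Step 1: $N\le X$.** The multiplier of $T_N^w$ is
$$\sum_{0<|m|\le N}\ \sum_{d\le N/|m|}c_d\,e(dm\theta)\,k_{N/d}(m).$$
In the inner sum, $k_{N/d}(m)$ equals $d/N$, $0$ or $1/m$, according to the kernel and the sign of $m$. In each case it is monotone in $d$ and has modulus at most $1/|m|$. By partial summation the inner sum is $O(\varepsilon/|m|)$. So Plancherel's theorem gives
$$\max_{N\le X}\|T_N^wf\|_2\lesssim\varepsilon\log D .$$
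Applying (2) to each $u_d$ gives
$$\sum_{N<X}\|T^w_{N+1}f-T^w_Nf\|_2\le2\sum_d|c_d|\sum_{0<|m|\le X}\frac1{|m|}\lesssim\log D .$$
Now apply Lemma 2 at each $x\in\mathbb Z$, sum over $x$, and use Cauchy–Schwarz. The last two bounds yield
$$\|V_2(T_N^wf:N\le X)\|_2^2\lesssim\varepsilon(\log D)^2.\tag{5}$$

**Step 2: $N\ge X$.** We split $f$ into orthogonal pieces, on each of which $w$ acts like a small multiple of a single $u_q$.

Let $\mathcal F\subset\mathbb T$ be the set of rationals $\alpha$ whose reduced denominator $\operatorname{den}\alpha$ is at most $D$. It has at most $D^2$ points, and they are at least $D^{-2}$ apart. Since $u_d(n)=\sum_{\operatorname{den}\alpha\mid d}e(-\alpha n)$, we have
$$w(n)=\sum_{\alpha\in\mathcal F}b_{\operatorname{den}\alpha}\,e(-\alpha n),\qquad b_q=\sum_{d:\ q\mid d}c_d=\frac1q\sum_{h=1}^q\sum_dc_d\,e(dh/q).$$
The first formula for $b_q$ gives $|b_q|\le2/q$, and the second gives $|b_q|\le\varepsilon$. Hence
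$$\sum_{q\le D}|b_q|^2\lesssim\varepsilon\log D.\tag{6}$$

Let $E_q$ be the set of $\theta\in\mathbb T$ whose nearest point of $\mathcal F$ has denominator $q$, with ties broken arbitrarily. Define $f_q$ by $\hat f_q=\mathbf 1_{E_q}\hat f$. Then $f=\sum_{q\le D}f_q$ and $\sum_q\|f_q\|_2^2=1$. With $v_q=w-b_qu_q$ we have
$$T_N^wf=\sum_{q\le D}\big(b_q\,T_N^{u_q}f_q+T_N^{v_q}f_q\big).\tag{7}$$

Fix $q$. In $v_q$ the frequencies with denominator $q$ cancel. So the multiplier of $T_N^{v_q}$ has the form
$$\sum_{\alpha\in\mathcal F,\ \operatorname{den}\alpha\ne q}\gamma_\alpha\,\hat k_N(\theta-\alpha),\qquad|\gamma_\alpha|\le2\varepsilon,$$
with $\gamma_\alpha$ independent of $N$. If $\theta\in E_q$, none of these $\alpha$ is the nearest point assigned to $\theta$, so $\|\theta-\alpha\|\ge\frac12D^{-2}$.

By (3), on $E_q$ the multiplier is within $O(\varepsilon D^4/N)$ of its limit as $N\to\infty$. By Plancherel's theorem there is therefore $g_q\in\ell^2$ with
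$$\|T_N^{v_q}f_q-g_q\|_2\lesssim\varepsilon D^4N^{-1}\|f_q\|_2 .$$
For any constant $z$ we have the trivial bound $V_2(z_N)\le2(\sum_N|z_N-z|^2)^{1/2}$. Taking $z=g_q(x)$ at each $x$ gives
$$\|V_2(T_N^{v_q}f_q:N\ge X)\|_2\lesssim\varepsilon D^4X^{-1/2}\|f_q\|_2=\varepsilon D^{-1/2}\|f_q\|_2 .$$

Insert this bound and (1) into (7). By Cauchy–Schwarz and (6),
$$\|V_r(T_N^wf:N\ge X)\|_2\lesssim\sum_{q\le D}\big(\rho|b_q|+\varepsilon D^{-1/2}\big)\|f_q\|_2\lesssim\rho(\varepsilon\log D)^{1/2}+\varepsilon .$$
Together with (5), this proves the proposition. ∎

## 4. Proof of Theorem 1

Extend $\Lambda$ to an even function on $\mathbb Z$. Its value at $0$ is irrelevant, since $k_N(0)=0$. For $n\ne0$, the identity $\Lambda(n)=-\sum_{d\mid n}\mu(d)\log d$ reads
$$\Lambda(n)=\sum_{j\ge1}j\,w_j(n),\qquad w_j=-\sum_{2^{j-1}<d\le2^j}\frac{\mu(d)\log d}{j\,d}\,u_d .$$
For each $N$, only finitely many of the operators $T_N^{w_j}$ are nonzero. Hence $[\Lambda]_s\le\sum_jj\,[w_j]_s$.

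The coefficients of $w_j$ have modulus at most $1/d$, so their moduli sum to at most $1$. By (1),
$$[w_j]_\sigma\lesssim_\sigma\rho\qquad(1<\sigma<\infty).$$

On $2^{j-1}<d\le2^j$, the function $(\log d)/(jd)$ has supremum and total variation $O(2^{-j})$. By Input B and partial summation, Proposition 3 applies to $w_j$ with $D=2^j$ and $\varepsilon\lesssim_Bj^{-B}$. As $B$ is arbitrary,
$$[w_j]_2\lesssim_B\rho\,j^{-B}\qquad\text{for every }B>0.$$

Given $s$, choose $\sigma$ and $\eta$ as in (4), and take $B=3/\eta$. Then $[w_j]_s\lesssim_s\rho\,j^{-3}$. Summing over $j$ gives $[\Lambda]_s\lesssim_s\rho$.

Finally, let $\Lambda'(n)=\log|n|$ if $|n|$ is prime, and $\Lambda'(n)=0$ otherwise. By $V_r\le V_1$ and (2) with $X=\infty$,
$$[\Lambda-\Lambda']_s\le4\sum_p\sum_{i\ge2}\frac{\log p}{p^i}\lesssim1 .$$
So $[\Lambda']_s\lesssim_s\rho$. The kernel $\Lambda'k_N$ is $A_N$ for the first choice of $k_N$ and $H_N$ for the second. This proves Theorem 1. ∎

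## 5. Unweighted averages

The paper [MTZ] also deduces the same inequality for $A_N'=\pi(N)^{-1}\sum_{p\le N}\delta_p$, where $N\ge2$ and $\pi(N)$ counts the primes up to $N$. For completeness we include this consequence, using the reparametrization device of [MTZ, §5]. We use the elementary product rule
$$V_r(h_ty_t)\le\sup_t|h_t|\;V_r(y_t)+\sup_t|y_t|\;V_r(h_t).\tag{8}$$

**Corollary 4.** *For $1<s<\infty$ and $r>2$, $\ \|V_r(A'_N*f:N\ge2)\|_s\lesssim_s\rho\|f\|_s$.*

*Proof.* Fix $x$ and put $z_n=A_n*f(x)$. Since $z_1=0$, we have $\sup|z_n|\le V_r(z_n)$. Partial summation gives
$$\sum_{p\le N}f(x-p)=\frac N{\log N}\,z_N+\sum_{2\le n<N}\omega_nz_n,\qquad\omega_n=\frac n{\log n}-\frac n{\log(n+1)}>0 .$$
Let $L_N$ be the sum of the coefficients on the right. Then $L_{N+1}-L_N=1/\log(N+1)$.

Partition $[0,\infty)$ into consecutive intervals $I_2,I_3,\dots$ of lengths $\omega_2,\omega_3,\dots$, and let $\nu=n$ on $I_n$. Then
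$$y_N:=\frac1{L_N}\sum_{p\le N}f(x-p)=\int_0^1z_{\min(N,\,\nu(\tau L_N))}\,d\tau .$$
For each $\tau$ the index is nondecreasing in $N$. By Minkowski's inequality, both $V_r(y_N)$ and $\sup|y_N|$ are at most $V_r(z_n)$.

Now $A_N'*f(x)=h_Ny_N$ with $h_N=L_N/\pi(N)$. The prime number theorem, in the form $\pi(N)=\int_2^Ndt/\log t+O(N(\log N)^{-4})$, gives
$$|h_N-1|\lesssim(\log N)^{-3},\qquad|h_{N+1}-h_N|\lesssim\frac{\log N}{N} .$$
Lemma 2, applied to $h_N-1$, shows that $V_2(h_N)<\infty$. By (8), $V_r(A_N'*f(x))\lesssim V_r(A_N*f(x))$ for every $x$, and Theorem 1 finishes the proof. ∎

## Appendix. The two classical inputs

Nothing in this appendix is new.

### Input A

Let $\mathcal K_tF(x)$ be either $t^{-1}\int_0^tF(x-y)\,dy$ or $\int_{|y|>t}F(x-y)\,dy/y$. The result that [MTZ] quotes from [JSW] is
$$\|V_r(\mathcal K_tF:t>0)\|_{L^s(\mathbb R)}\lesssim_s\rho\,\|F\|_{L^s(\mathbb R)}\qquad(1<s<\infty,\ r>2).\tag{9}$$
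For the averages, the factor $\rho$ is explicit in [Z, §3.1]. For the Hilbert transform, it follows from the jump inequality [MSZ2, Theorem 1.30], from [MSZ1, Lemma 2.12], and from Marcinkiewicz interpolation.

To pass to $\mathbb Z$, put $F=2\sum_nf(n)\mathbf 1_{[n-1/4,\,n+1/4]}$, so that $\|F\|_{L^s}\le2\|f\|_s$. Let $x\in\mathbb Z$, $|\tau|\le1/4$ and $N\in\mathbb N$. For the averages,
$$\mathcal K_NF(x-\tfrac12+\tau)=k_N*f(x).$$
For the Hilbert transform,
$$(\mathcal K_{1/2}-\mathcal K_{N+1/2})F(x+\tau)=k_N*f(x)+\sum_{0<|n|\le N}\beta_\tau(n)f(x-n),$$
where $\beta_\tau(n)=2\int_{|y-n-\tau|\le1/4}dy/y-1/n=O(n^{-2})$. The $1$-variation in $N$ of the last sum has $\ell^s$ norm $O(\|f\|_s)$. Taking $s$-th powers of the variations, summing in $x$ and integrating in $\tau$, we obtain Input A for integer $t$ from (9).

It remains to allow real $t$. The range $t<1$, where $k_t=0$, adds at most $|k_1*f|$ to the variation. For $t\ge1$, the Hilbert kernel satisfies $k_t=k_{\lfloor t\rfloor}$, and the averaging kernel satisfies $k_t=(1-\{t\}/t)\,k_{\lfloor t\rfloor}$. On $[n,n+1)$ the function $\{t\}/t$ increases from $0$ to $1/(n+1)$, so it has finite $2$-variation on $[1,\infty)$. Now use (8) and $\sup_N|k_N*f|\le|k_1*f|+V_r(k_N*f)$.

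### Input B

For $\mu$, the theorems of Siegel–Walfisz and Vinogradov take the following forms [IK, Chs. 5 and 13]. Uniformly in $b$ and $q$, for every $C>0$,
$$\Big|\sum_{d\le y,\ d\equiv b\ (q)}\mu(d)\Big|\lesssim_Cy(\log y)^{-C}.$$
If $(a,q)=1$ and $|\theta-a/q|\le q^{-2}$, then
$$\Big|\sum_{d\le y}\mu(d)e(d\theta)\Big|\lesssim y(\log y)^4\big(q/y+1/q+y^{-2/5}\big)^{1/4}.$$

Let $y$ be large and $Q=(\log y)^{4B+16}$. By Dirichlet's theorem there is a reduced fraction $a/q$ with $q\le y/Q$ and $|\theta-a/q|\le Q/(qy)$. If $q>Q$, the second bound gives Input B. If $q\le Q$, split the sum into residue classes modulo $q$. Partial summation and the first bound give $O_B\big(q(1+Q/q)\,yQ^{-2}\big)=O_B(y/Q)$, which again gives Input B.
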